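\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\delta}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\aff}{aff}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Tropical tangents and projective duals]{Tropical tangents and projective duals in every dimension and characteristic}
\author{Claude}
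\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\PP^n$ be a hypersurface with smooth tropicalization, over a valued field of any characteristic. We give one rule for the tropical tangents at all points of $\trop(X)$, in terms of lattice distances to the facets of a cell, and a necessary and sufficient condition for the rule to be exact. The condition holds for generic valuations and for all plane curves. This yields $\trop(X^*)$ and extends results of Ilten and Len for $n\leq 3$ in residue characteristic zero. For every $n\geq 3$, we show that $\trop(X)$ does not always determine $\trop(X^*)$. In residue characteristic zero it does so when $X$ is smooth, and we compute $\trop(X^*)$ for every tropically smooth surface.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Setting}
Let $X=V(f)\subset\PP^n$, with $n\geq 2$, be an irreducible hypersurface of degree $d\geq 2$. Its \emph{conormal variety} $W_X\subset\PP^n\times(\PP^n)^*$ is the closure of the set of pairs formed by a smooth point of $X$ and its tangent hyperplane. The \emph{projective dual} $X^*$ is the image of $W_X$ in the second factor.

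Our ground field $\KK$ is algebraically closed and has a non-trivial real valuation $\nu$. We put no restriction on the characteristic of $\KK$ or of its residue field. For an integer $k$, we write $\nu(k)\in[0,\infty]$ for the valuation of its image in $\KK$. We tropicalize by applying $-\nu$ to the coordinates $x_1/x_0,\ldots,x_n/x_0$ of the torus $T\subset\PP^n$.

We assume throughout that $X^*$ meets the torus and that $\Gamma=\trop(X)$ is \emph{smooth}, that is, dual to a unimodular triangulation of the Newton polytope. A \emph{lift} of $\Gamma$ is any irreducible hypersurface with the same weighted tropicalization. The fiber of $\trop(W_X)\subset\RR^n\times\RR^n$ over $p\in\Gamma$ is the set of \emph{tropical tangents} at $p$. The projection $\pi(p,q)=q$ maps $\trop(W_X)$ onto $\trop(X^*)$.

How can these sets be read off from $\Gamma$? N.~Ilten and Y.~Len \cite{IL} studied this question in residue characteristic zero. They found $\trop(X^*)$ for plane curves \cite[Theorem 1.1]{IL}, and found its underlying set for surfaces with generic valuations \cite[Theorem 1.18]{IL}. For larger $n$ they treated the vertices and edges of $\Gamma$. The remaining cells, and the multiplicities for surfaces, were left open \cite[\S\S10.3, 10.5]{IL}.

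We remove the restrictions on dimension and characteristic, compute the multiplicities, and replace genericity by the exact condition under which $\Gamma$ determines the tropical tangents. The strongest statement one could hope for is that $\Gamma$ always determines $\trop(X^*)$. Over every $\KK$, we show that this is true for $n=2$ and false for each $n\geq 3$. In residue characteristic zero, we prove it for smooth $X$ and identify exactly the tropical surfaces for which it fails.

The results are stated in \S\S\ref{sec:introtangents}--\ref{sec:introspecial} and compared with earlier work in \S\ref{sec:related}. We set up the equations for tangents in \S\ref{sec:tangent} and show in \S\ref{sec:next} that most of their terms are irrelevant. Lifting and multiplicities are treated in \S\ref{sec:lifting} and \S\ref{sec:mult}. We then consider curves (\S\ref{sec:curves}), special valuations (\S\ref{sec:special}) and surfaces (\S\ref{sec:surfaces}). Open cases are listed in \S\ref{sec:future}.

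\subsection{Results: tangents in any dimension}\label{sec:introtangents}
Let $e_1,\ldots,e_n$ be the standard basis of $\RR^n$, and put $e_0=-e_1-\cdots-e_n$. Write $f=\sum_{u\in\A}c_ux^u$ with all $c_u\neq0$, and set
\[
\phi_p(u)=\nu(c_u)-p_1u_1-\cdots-p_nu_n.
\]
For a cell $P$ of $\Gamma$, let $\A_P$ be the set of $u\in\A$ that minimize $\phi_p$ when $p$ is in the relative interior $P^\circ$. Each facet $Q$ of $P$ has $\A_Q=\A_P\cup\{u_Q\}$ for a single exponent $u_Q$. Let $\B_P$ consist of $\A_P$ and these exponents $u_Q$.

Fix $u_P\in\A_P$ and put $\dd_u(p)=\phi_p(u)-\phi_p(u_P)$. On $P$, this function vanishes for $u\in\A_P$. For $u=u_Q$ it is the lattice distance $\dd_Q(p)$ from $p$ to $Q$ \cite[Lemma 5.3]{IL}.

\begin{defn}\label{def:W}
Let $\cW$ be the set of pairs $(p,\,-p-\sum_{i=0}^ns_ie_i)$, where $p\in P^\circ$ for a cell $P$ of $\Gamma$, and $s\in\RR^{n+1}$ satisfies the following rule. For all $w\in\ZZ^{n+1}$ and $\kappa\in\ZZ$, the minimum of the list
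\begin{equation}\label{eqn:rule}
s_i+\nu(w_i)\quad(0\leq i\leq n),\qquad\quad
\dd_u(p)+\nu(\langle w,u\rangle+\kappa)\quad(u\in\B_P)
\end{equation}
is infinite or occurs at least twice. Set $\Gamma^*=\pi(\cW)$.
\end{defn}

We will see that finitely many pairs $(w,\kappa)$ suffice, that $\cW$ is a finite union of polyhedra, and that the rule forces $\min_i s_i=0$.

\begin{thm}[See \S\ref{sec:lifting}]\label{thm:main}
Let $n$ and $\KK$ be arbitrary.
\begin{enumerate}
\item The set $\cW$ is the closure of the union of $\trop(W_X)$ over all lifts $X$ of $\Gamma$.
\item If $\dim\cW=n-1$, then every lift satisfies
\[
\trop(W_X)=\cW\qquad\text{and}\qquad\trop(X^*)=\Gamma^*,
\]
and the multiplicities of $\trop(W_X)$ depend only on $\Gamma$. If $\dim\cW\neq n-1$, then the set $\trop(W_X)$ varies with the lift.
\end{enumerate}
\end{thm}

Let $G$ be the value group of the prime field of $\KK$. It is zero except in mixed characteristic, where it is cyclic. For $p\in\Gamma$, partition $\A$ according to the class of $\phi_p(u)$ modulo $G$, say into $k$ parts. We say that $\Gamma$ has \emph{generic valuations} if, for every $p\in\Gamma$, the differences $u-v$ within parts span a space of dimension $\#\A-k$. For $G=0$ this is equivalent to \cite[Definition 2.2]{IL}. It excludes only a locally finite union of hyperplanes in the space of vectors $(\nu(c_u))_u$.

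\begin{thm}[See \S\ref{sec:mult}]\label{thm:mult}
If $\Gamma$ has generic valuations, then $\dim\cW=n-1$. The multiplicity of $\trop(W_X)$ at a general point of a maximal cell, lying over $P^\circ$, is found as follows. Regard $\dd_u$ for $u\in\B_P$, and $s_0,\ldots,s_n$, as affine functions of $(p,s)\in\RR^{2n+1}$. Whenever two of their values at the point are congruent modulo $G$, take the difference of their linear parts. These differences generate a lattice of rank $n+2$, and the multiplicity is its index in its saturation.
\end{thm}

When $X^*$ is a hypersurface, its multiplicities follow by pushing forward:
\begin{equation}\label{eqn:push}
\pi_*\trop(W_X)=\deg(W_X\to X^*)\cdot\trop(X^*).
\end{equation}
The degree is one if $\KK$ has characteristic zero, by biduality.

In residue characteristic zero the rule has a simple geometric form. Write $\langle P\rangle$ for the linear space parallel to $P$, and $\langle J\rangle$ for the span of the $e_i$ with $i\in J$.

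\begin{prop}[See \S\ref{sec:next}]\label{prop:geom}
Assume residue characteristic zero. Let $p\in P^\circ$ and $\min_is_i=0$, and put $J=\{i\mid s_i>0\}$. The rule holds if and only if:
\begin{enumerate}
\item[(T1)] the space $\langle P\rangle+\langle J\rangle$ contains no $e_i$ with $i\notin J$, and contains $\langle P'\rangle$ for no cell $P'$ having $P$ as a facet; and
\item[(T2)] for each non-zero $\bar w=\sum_{i\in J}w_ie_i$ in $\langle P\rangle$, the minimum of the numbers $s_i$ with $w_i\neq0$ and $\dd_Q(p)$ with $\bar w\notin\langle Q\rangle$ occurs at least twice.
\end{enumerate}
Moreover, let $J\subsetneq\{0,\ldots,n\}$ satisfy \textup{(T1)}, and suppose that the recession cone of $P$ meets $-\sum_{i\in J}\RR_{\geq0}e_i$ only in $0$. Then $\Gamma^*$ contains all of $-P-\sum_{i\in J}\RR_{\geq0}e_i$.
\end{prop}

\begin{ex}
In residue characteristic zero, take $\nu(t)=1$ and consider
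\[
1+x_1+\cdots+x_n+t(x_1\cdots x_{n-1})^{-1}=0.
\]
The valuations are generic. The terms $1$ and $x_n$ dominate on an $(n-1)$-simplex $P$, whose barycenter $p$ has distance $1/n$ from every facet. Each non-zero vector in $\langle P\rangle$ is transverse to at least two facets. Hence $-p-\sum_{i=1}^{n-1}s_ie_i$ is a tropical tangent at $p$ whenever $s_1,\ldots,s_{n-1}\geq1/n$. For this cell, the lattice of Theorem \ref{thm:mult} is generated by $p_n$, $s_0$, $s_n$ and the forms $p_i+(p_1+\cdots+p_{n-1})$ with $1\leq i<n$. The multiplicity is therefore $n$.
\end{ex}

\subsection{Results: plane curves}
Let $n=2$, and let $E$ be an edge with $\A_E=\{u,v\}$. The vector $u-v$ is primitive with coordinate sum zero, so $\nu(u_i-v_i)>0$ for at most one $i$. If there is such an $i$, we say that $E$ has \emph{type $i$}. We then let $\psi_E(p)$ be the minimum of $\nu(u_i-v_i)$ and the lattice distances from $p$ to the endpoints of $E$.

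\begin{thm}[See \S\ref{sec:curves}]\label{thm:curves}
Let $n=2$ and let $\KK$ be arbitrary. For every lift, $\trop(W_X)=\cW$ consists of the following pieces:
\begin{enumerate}
\item $\{(p,-p)\mid p\in E\}$, for each edge $E$ without a type;
\item $\{(p,-p-\psi_E(p)e_i)\mid p\in E\}$, for each edge $E$ of type $i$;
\item the ray from $(p,-p)$ in direction $(0,-e_i)$, for each vertex $p$ lying on no edge of type $i$;
\item a ray in direction $(0,-e_i)$ from each interior break point of a piece \textup{(2)}.
\end{enumerate}
The multiplicity is one in \textup{(1)--(3)}, and is the drop in the slope of $\psi_E$ in \textup{(4)}. If $\KK$ has odd characteristic and $\Gamma$ has a bounded edge, then the degree in \eqref{eqn:push} is one.
\end{thm}

In residue characteristic zero, type $i$ means parallel to $e_i$, and applying $\pi$ recovers \cite[Theorem 1.1]{IL}. In positive residue characteristic, other edges can be tilted, bent or translated as well.

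\subsection{Results: special valuations}\label{sec:introspecial}
Even when the tangents at individual points vary with the lift, their union might be expected to stay fixed. This is not so.

\begin{thm}[See \S\ref{sec:counter}]\label{thm:counter}
For every $\KK$ and every $n\geq3$, some smooth $\Gamma$ has two lifts for which the sets $\trop(X^*)$ differ. In positive residue characteristic, infinitely many different sets can occur.
\end{thm}

In residue characteristic zero, the rule still gives the right answer for a general lift and for every smooth one. In particular, genericity is unnecessary when the Newton polytope is the full simplex of degree $d$.

\begin{thm}[See \S\ref{sec:general}]\label{thm:general}
Assume residue characteristic zero, and suppose that the dual of some lift is a hypersurface. Then $\Gamma^*$ is the support of a weighted tropical hypersurface $[\Gamma^*]$, depending only on $\Gamma$, with the following properties.
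\begin{enumerate}
\item We have $\trop(X^*)=[\Gamma^*]$ for all lifts with coefficients in a certain dense Zariski open set.
\item Whenever $X^*$ is a hypersurface, $[\Gamma^*]-\trop(X^*)$ is effective. It vanishes if and only if $\deg X^*$ is the same as for the lifts in \textup{(1)}.
\item If $X$ is smooth away from the $n+1$ coordinate points, then $X^*$ is automatically a hypersurface, and $\trop(X^*)=[\Gamma^*]$.
\end{enumerate}
\end{thm}

The weights of $[\Gamma^*]$ are obtained from Theorem \ref{thm:mult} by perturbing the valuations; see Remark \ref{rem:limit}.

For surfaces we can compute the difference in (2). Call a two-face $F$ of $\Gamma\subset\RR^3$ \emph{exceptional} if all of the following hold:
\begin{itemize}
\item $\langle F\rangle$ is spanned by two of the standard directions, $e_i$ and $e_j$;
\item $F$ has two parallel rays as edges, with primitive direction $-\alpha e_i-\beta e_j$ where $\alpha,\beta\geq2$;
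\item far out on the \emph{midline} between these rays, the least lattice distance to a bounded edge of $F$ is attained by more than one edge.
\end{itemize}
Given such a face, assign weights $\alpha,\beta$ to $x_i,x_j$ and weight zero to the other variables. Let $f^{(0)}$ be the part of $f$ of least weight, and $f^{(1)}$ the part whose weight is larger by one. We say that $X$ is \emph{pinched at $F$} if $f^{(0)}$, $\partial f^{(0)}/\partial x_i$ and $f^{(1)}$ have a common zero in $T$ that tropicalizes to the midline.

\begin{thm}[See \S\ref{sec:surfaces}]\label{thm:surfaces}
Let $n=3$ and assume residue characteristic zero. If $\dim\Gamma^*\leq1$, then $\trop(X^*)=\Gamma^*$ for every lift. Otherwise every $X^*$ is a surface, and
\begin{equation}\label{eqn:surfaces}
\trop(X^*)=[\Gamma^*]-\sum_F\,[-\aff F].
\end{equation}
Here $F$ runs over the exceptional faces at which $X$ is pinched, and each plane $-\aff F$ has weight one. For each exceptional face, some lifts are pinched there and others are not. The weighted complex $\trop(X^*)$ in \eqref{eqn:surfaces} is therefore determined by $\Gamma$ if and only if $\Gamma$ has no exceptional face.
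\end{thm}

There are no exceptional faces if $d\leq5$ or if $X$ is normal (Remark \ref{rem:normal}). The next example thus has the least possible degree.

\begin{ex}[A sextic surface]\label{ex:sextic}
For $\nu(t)>0$ and $\nu(c)=0$, the surfaces
\[
X_c=V\bigl(x_1^3x_2^2(x_0+x_3)+t(x_1^6+x_0^2x_2^4+x_1^5x_2+c\,x_0x_1^2x_2^3)\bigr)
\]
have the same smooth tropicalization. The first two terms dominate on the only exceptional face, whose direction is $-2e_1-3e_2$. The surface is pinched there exactly when $c=\pm1$. So $\trop(X_1^*)$ is obtained from $\trop(X_2^*)$ by subtracting the plane $q_3=0$. We check directly in \S\ref{sec:counter} that this changes the underlying set.
\end{ex}

\subsection{Related work}\label{sec:related}
Ilten and Len later treated complete intersection curves, again in residue characteristic zero \cite{IL2}. From \cite{IL} we take the variables $z_i=x_i\partial_if$ and the use of the lifting theorem of B.~Osserman and S.~Payne \cite{OP}. Our Lemma \ref{lemma:local} extends their Lemma 5.1 from the terms of next order to all terms.

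A.~Dickenstein, E.~Feichtner and B.~Sturmfels \cite{DFS} expressed tropical discriminants through tropical linear spaces. Singular points of tropical hypersurfaces were characterized using Euler derivatives by Dickenstein and L.~F.~Tabera \cite{DT}, and in all characteristics by Tabera \cite{Tabera}. With $\A$ in place of $\B_P$, Theorem \ref{thm:main}(1) amounts to their criterion for the Cayley configuration of $f$ and a linear form. Those results concern what occurs for \emph{some} choice of coefficients. Our subject is the reduction to a single cell and the behavior of each fixed lift. Intersecting a linear space with a binomial variety is also the standard approach to vertically parametrized systems, see \cite{HHR}.

Condition (T2) resembles the leading term equations for toric potentials of K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono \cite{FOOO}. The successive maximization in the proof of Proposition \ref{prop:geom} follows their construction of a balanced fiber; see also \cite{JR}. It is classical that a limit of dual varieties can have extra components arising from the singular locus; see V.~Borovik and C.~Briand \cite{BB} for a recent account. Theorem \ref{thm:surfaces} finds these components within a family of constant smooth tropicalization.

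\section{Tropical Tangents}\label{sec:tangent}
\subsection{Tropical basics}
Let $\Lambda=\nu(\KK^*)$. We use the following facts about irreducible subvarieties of tori.
\begin{enumerate}
\item[(F1)] $\trop(Y)$ is a balanced $\Lambda$-rational polyhedral complex of pure dimension $\dim Y$, connected through codimension one. Its $\Lambda$-rational points are the tropicalizations of the points of $Y$. Tropicalization commutes with monomial maps \cite[Chapter 3]{MS}.
\item[(F2)] The tropicalization of a linear space has all multiplicities one. It is the intersection of the tropical hyperplanes of the linear forms vanishing on the space, and the forms of minimal support suffice \cite[Chapter 4]{MS}.
\item[(F3)] If a monomial map induces a dominant map $Y\to Z$ of finite degree $e$, then $\trop(Y)$ pushes forward to $e\cdot\trop(Z)$. A cell whose dimension is preserved contributes its multiplicity times the index of the image of its lattice \cite{ST}, \cite[Theorem C.1]{OP}.
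\item[(F4)] Suppose that $\trop(Y)\cap\trop(Y')$ has codimension $\codim Y+\codim Y'$ near a point. Then it agrees with $\trop(Y\cap Y')$ near that point, and the tropicalization of the cycle $Y\cdot Y'$ has the multiplicities of the stable intersection there \cite[Theorems 1.1 and 5.1.1]{OP}.
\end{enumerate}

The lifts of $\Gamma$ are the hypersurfaces $V(\sum_{u\in\A}c'_ux^u)$ with $\nu(c'_u)=\nu(c_u)$ for all $u$. Each of these is indeed irreducible. Three maximal cells of weight one meet along each cell of codimension one in $\Gamma$, so balancing and connectivity leave no proper non-zero subcycle. The coefficient vectors of lifts are Zariski dense in $\KK^\A$.

If $x_i\partial_if$ vanishes on $X$, it is a scalar multiple of $f$. Hence $X^*$ meets the torus exactly when no coordinate $u_i$, viewed in $\KK$, is constant on $\A$. This standing assumption therefore holds for all lifts.

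\subsection{Equations for tangents}
We set $x_0=1$ on $T$. Let $L\subset\KK^\A\times\KK^{n+1}$ be the linear space of codimension $n+2$ given by
\begin{equation}\label{eqn:L}
\sum_{u\in\A}a_u=0,\qquad z_i=\sum_{u\in\A}u_ia_u\quad(0\leq i\leq n).
\end{equation}
It is unchanged when $\A$ is translated. Let $L^\circ$ be its intersection with the torus, and let $\cL$ be the closure of the set of valuation vectors of $L^\circ$. Since $L$ is defined over the prime field, (F2) shows that $\cL$ is cut out tropically by the forms
\begin{equation}\label{eqn:forms}
\sum_{u\in\A}(\langle w,u\rangle+\kappa)\,a_u-\sum_{i=0}^nw_iz_i,\qquad w\in\ZZ^{n+1},\ \kappa\in\ZZ,
\end{equation}
and that finitely many of them suffice.

In the torus with coordinates $(x,a,z)$, consider
\[
Y=T\times L^\circ,\qquad Y_c=\{a_u=c_ux^u\text{ for all }u\},\qquad \widetilde W_X=Y\cap Y_c.
\]
On $\widetilde W_X$ we have $z_i=x_i\partial_if$. As a scheme, $\widetilde W_X$ is the open subset of $X\cap T$ where none of these functions vanishes. It is smooth of the expected dimension $n-1$, so $Y$ and $Y_c$ meet transversally.

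The set $\trop(Y)\cap\trop(Y_c)$ is the same for all lifts. In the coordinates $p=\trop(x)$ and $\zeta=\nu(z)$, it is
\[
\widetilde\cW=\{(p,\zeta)\in\RR^n\times\RR^{n+1}\mid(\phi_p,\zeta)\in\cL\}.
\]
Setting $y_i=z_i/x_i$ gives a birational monomial map $\widetilde W_X\to W_X$, with tropicalization
\begin{equation}\label{eqn:map}
(p,\zeta)\mapsto\Bigl(p,\,-p-\sum_i\zeta_ie_i\Bigr).
\end{equation}
Since $\sum_ie_i=0$, for $p\in P^\circ$ we may replace $\zeta_i$ here by $s_i=\zeta_i-\phi_p(u_P)$.

\section{Next Order Terms}\label{sec:next}
The conditions defining $\widetilde\cW$ involve every term of $f$. Smoothness lets us discard all terms except those of $P$ and its facets.

\begin{lemma}\label{lemma:local}
Let $p\in P^\circ$ and $u\in\A\setminus\B_P$. Then $u$ is an integral affine combination of elements $v\in\B_P$ with $\dd_v(p)<\dd_u(p)$. Consequently, if the list \eqref{eqn:rule} is extended to all of $\A$, the entry for $u$ is never a finite minimum.
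\end{lemma}
\begin{proof}
Consider the segment from the barycenter of $\A_P$ to $u$. An initial part of it lies in a maximal simplex of the triangulation, whose vertex set $S$ satisfies $\A_P\subset S\subset\B_P$. Write $u=\sum_{v\in S}k_vv$ with $\sum k_v=1$. The $k_v$ are integers by unimodularity, and $k_v\geq0$ for $v\notin\A_P$ by the choice of $S$.

Since $S$ is a cell of the regular subdivision and $u\notin S$, we have
\[
\dd_u(p)>\sum_{v\in S}k_v\dd_v(p)=\sum_{v\in S\setminus\A_P}k_v\dd_v(p).
\]
The last sum is at least $\dd_v(p)$ for every $v\in S$ with $k_v\neq0$. This proves the first claim.

For $h=\langle w,\cdot\rangle+\kappa$ we have $h(u)=\sum k_vh(v)$. So $\nu(h(u))\geq\nu(h(v))$ for some $v$ with $k_v\neq0$. If the entry for $u$ is finite, the entry for this $v$ is strictly smaller.
\end{proof}

\begin{prop}\label{prop:identify}
The map \eqref{eqn:map} is a homeomorphism $\widetilde\cW\to\cW$ with piecewise integral affine inverse. For every lift, it identifies $\trop(\widetilde W_X)$ with $\trop(W_X)$, including multiplicities.
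\end{prop}
\begin{proof}
The form \eqref{eqn:forms} with $w=0$ and $\kappa=1$ shows that $p\in\Gamma$ on $\widetilde\cW$. For $p\in P^\circ$, Lemma \ref{lemma:local} reduces the conditions given by \eqref{eqn:forms} to the rule of Definition \ref{def:W}. The image is therefore $\cW$.

Taking $w$ to be a unit vector shows that $s_i\geq0$. By unimodularity, we can also choose $\langle w,\cdot\rangle+\kappa$ to be $1$ at $u_P$ and $0$ on the rest of $\A_P$. The minimum of \eqref{eqn:rule} is then zero, and it can occur a second time only if some $s_i=0$. Hence $\min_is_i=0$, so $s$ is a continuous, piecewise integral linear function of $\sum s_ie_i$. This gives the inverse. The last claim follows from (F3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geom}]
Here non-zero integers have valuation zero. Put $h=\langle w,\cdot\rangle+\kappa$ and $\bar w=\sum w_ie_i$. Then $h$ is constant on $\A_P$ exactly when $\bar w\in\langle P\rangle$. The zero entries of \eqref{eqn:rule} come from the $i\notin J$ with $w_i\neq0$, and from the $u\in\A_P$ with $h(u)\neq0$.

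An index $i\notin J$ gives the only zero entry for some $(w,\kappa)$ exactly when $e_i\in\langle P\rangle+\langle J\rangle$. An exponent $u\in\A_P$ does so exactly when $\langle J\rangle$ meets $\langle P'\rangle\setminus\langle P\rangle$, where $P'$ is dual to $\A_P\setminus\{u\}$. This means that $\langle P'\rangle\subset\langle P\rangle+\langle J\rangle$. If $P$ is maximal, then $\langle P'\rangle=\RR^n$ and this case is already covered by the indices $i$. Thus (T1) says that no list has exactly one zero entry.

The lists without zero entries come from vectors $\bar w\in\langle P\rangle\cap\langle J\rangle$. Their finite entries are those named in (T2). This proves the equivalence.

For the last claim, fix $q\in-P^\circ-\sum_{i\in J}\RR_{>0}e_i$. The polyhedron
\[
\Bigl\{(p,s)\in P\times\RR_{\geq0}^J\Bigm|-p-\sum_{i\in J}s_ie_i=q\Bigr\}
\]
is compact by the hypothesis on the recession cone. At each of its points, arrange the numbers $\dd_Q(p)$ and $s_i$, for $i\in J$, in increasing order. Choose a point where this sequence is lexicographically largest. All the numbers are positive there.

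Suppose that (T2) fails at this point for some $\bar w$. A small move along one of $\pm(\bar w,-w)$ then increases the unique smallest number that changes. This increases the sequence, a contradiction. So $q\in\Gamma^*$, and the claim follows since $\Gamma^*$ is closed.
\end{proof}

Condition (T1) makes $\langle P\rangle+\langle J\rangle$ a proper subspace. Hence
\begin{equation}\label{eqn:dim}
\dim\Gamma^*\leq n-1\qquad\text{in residue characteristic zero.}
\end{equation}

\section{Lifting}\label{sec:lifting}
\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Each $\trop(W_X)$ lies in $\cW$ by Proposition \ref{prop:identify}. Conversely, $\Lambda$-rational points $(p,\zeta)$ are dense in $\widetilde\cW$. Given one, use (F1) to choose $(a,z)\in L^\circ$ with valuations $(\phi_p,\zeta)$, and choose $x\in T$ with $\trop(x)=p$. The coefficients $c'_u=a_ux^{-u}$ define a lift $X'$ with $(x,a,z)\in\widetilde W_{X'}$.
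\end{proof}

For the second part we prove a local statement, which we will use again for surfaces.

\begin{prop}\label{prop:lifting}
Suppose that $\cW$ has dimension at most $n-1$ near one of its points. Near that point, $\trop(W_X)=\cW$ for every lift, with multiplicities that depend only on $\Gamma$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:main}(1), $\cW$ has local dimension at least $n-1$ everywhere. So $\trop(Y)$ and $\trop(Y_c)$ meet in the expected codimension near the corresponding point of $\widetilde\cW$. Neither of them depends on the lift, and $Y\cdot Y_c=\widetilde W_X$. Now apply (F4) and Proposition \ref{prop:identify}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
If $\dim\cW=n-1$, apply Proposition \ref{prop:lifting} at every point and project. Conversely, if all the sets $\trop(W_X)$ coincide, then they equal $\cW$ by part (1), so $\dim\cW=n-1$.
\end{proof}

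\section{Multiplicities}\label{sec:mult}
\begin{proof}[Proof of Theorem \ref{thm:mult}]
Let $I=\A\sqcup\{0,\ldots,n\}$. In $\RR^I$, consider the locally finite arrangement of hyperplanes $\omega_k-\omega_l=g$, for $k\neq l$ in $I$ and $g\in G$. The non-zero coefficients in \eqref{eqn:forms} have valuations in $G$. Hence $\cL$ is a union of relatively open faces of this arrangement, each of codimension at least $n+2$.

Given $\omega\in\RR^I$, partition $I$ by the class of $\omega_k$ modulo $G$, and choose a spanning tree on each part. The face through $\omega$ is locally defined by fixing $\omega_k-\omega_l$ for the edges $kl$ of this forest. If there are $m$ edges, these differences define a surjection $\ZZ^I\to\ZZ^m$.

Now let $\omega=(\phi_p,\zeta)$ with $(p,\zeta)\in\widetilde\cW$. Build the forest on $\A$ first, and then attach the indices $0,\ldots,n$ one at a time. The differences pull back to independent linear forms in $(p,\zeta)$. For the edges within $\A$ this is the genericity assumption, and each later edge involves a new variable $\zeta_i$. So the map $(p,\zeta)\mapsto(\phi_p,\zeta)$ is transverse to every face of $\cL$ that it meets. It follows that $\dim\widetilde\cW=(2n+1)-(n+2)=n-1$.

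A general point of a maximal cell of $\widetilde\cW$ maps to a face of codimension exactly $n+2$. This face is open in $\cL$. Hence $\trop(Y)$ and $\trop(Y_c)$ are locally transverse affine spaces of multiplicity one. Their intersection multiplicity is the order of the cokernel of the map $\ZZ^{2n+1}\to\ZZ^{n+2}$ given by the pulled back forms. This equals the index, in its saturation, of the lattice that these forms generate.

By Lemma \ref{lemma:local}, increasing $\omega_u$ for $u\notin\B_P$ keeps $\omega$ in $\cL$. Such a $u$ is therefore alone in its part and contributes no form. Finally, the change of coordinates from $(p,\zeta)$ to $(p,s)$ is unimodular.
\end{proof}

\section{Curves}\label{sec:curves}
\begin{proof}[Proof of Theorem \ref{thm:curves}]
The rule for $w=(1,1,1)$ and $\kappa=-d$ shows that at most one $s_i$ is positive. So the fiber of $\cW$ over a vertex lies in three rays.

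Let $p$ be interior to an edge $E$ with $\A_E=\{u,v\}$. Apply the rule with $w$ the $i$th unit vector and $\kappa=-v_i$. If $E$ is not of type $i$, this forces $s_i=0$. Suppose that $E$ has type $i$, and let $Q$ be an endpoint. The vectors $u-v$ and $u_Q-v$ form a basis of the lattice of vectors with coordinate sum zero, so $\nu((u_Q-v)_i)=0$. The minimum of $s_i$, $\nu(u_i-v_i)$ and the $\dd_Q(p)$ must therefore occur twice. This gives $s_i=\psi_E(p)$, except that $s_i\geq\psi_E(p)$ is allowed at a break point.

Hence $\dim\cW=1$ and Theorem \ref{thm:main} applies. Since $W_X\to X$ is birational, (F3) shows that the pieces (1) and (2) occur with multiplicity one.

We find the multiplicities of the rays by balancing $\trop(\widetilde W_X)$ in the coordinate $\zeta_i=s_i+\min_u\phi_p(u)$. The function $\min_u\phi_p(u)$ is affine along each edge, which gives (4). At a vertex, its three outgoing slopes sum to $-1$. The outgoing slope of $s_i$ is $1$ along edges of type $i$ and $0$ along the others. So the multiplicity of the $i$th ray plus the number of adjacent edges of type $i$ equals one. This gives (3).

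Finally, let $\KK$ have odd characteristic $\ell$, and let $E$ be a bounded edge. If $E$ has a type, its midpoint carries a ray of multiplicity two. If not, each endpoint carries a ray of multiplicity one. The multiplicity of a ray in direction $(0,-e_i)$ over $p$ is the total order of the zeros of $y_i/y_j$, for $j\neq i$, at points of $X$ tropicalizing to $p$. So this function is not an $\ell$th power, and $W_X\to X^*$ is separable. By the Monge--Segre--Wallace criterion \cite{Kleiman}, biduality holds, and the map is birational.
\end{proof}

\section{Special Valuations}\label{sec:special}
\subsection{General lifts and smooth lifts}\label{sec:general}
\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\cN$ be the family of all $Y\cap Y_c$, as $c$ ranges over $(\KK^*)^\A$. It is isomorphic to $T\times L^\circ$ by a monomial map, so it is irreducible of dimension $\#\A+n-1$. Map it to $(\KK^*)^\A\times T$ by recording $c$ and the tangent hyperplane $y$, and let $\nabla$ be the closure of the image. By hypothesis this map has a non-empty finite fiber. So $\nabla$ is a hypersurface, defined by an irreducible Laurent polynomial $D(c,y)$. By (F1), the fiber of $\trop(\nabla)$ over the valuation vector of our lifts is exactly $\Gamma^*$.

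If $\trop(y)\notin\Gamma^*$, then a single term of $D$ has least valuation at $(c,y)$. So $\nu(D(c,y))$ is finite and does not depend on the lift $c$. By \eqref{eqn:dim}, the complement of $\Gamma^*$ is dense. Hence the piecewise linear function that tropicalizes $D(c,\cdot)$ is the same for all lifts. Define $[\Gamma^*]$ to be its weighted corner locus, that is, the tropicalization of the divisor of $D(c,\cdot)$.

The support of $[\Gamma^*]$ lies in $\Gamma^*$ and contains every $\trop(X^*)$. By Theorem \ref{thm:main}(1), it equals $\Gamma^*$.

For general $c$, the fiber of $\nabla$ is reduced, since the characteristic is zero, and the image of the fiber of $\cN$ is dense in it. This proves (1). For any lift, $D(c,\cdot)$ vanishes on $X^*\cap T$. The degree of a divisor in $T$ is determined by its tropicalization, so (2) follows.

For (3), let $\Theta(c,y)$ be the discriminant of the form
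\[
f(-y_1x_1-\cdots-y_nx_n,\ x_1,\ldots,x_n).
\]
It vanishes when the section of $X$ by the hyperplane $(1:y_1:\cdots:y_n)$ is singular. For $y\in T$ this hyperplane avoids the coordinate points. So for a lift as in (3), the zero set of $\Theta(c,\cdot)$ in $T$ is $X^*\cap T$. In particular, $X^*$ is a hypersurface.

We use two classical facts in characteristic zero, see \cite[Chapter 1]{GKZ} and \cite{Kleiman}. First, a general $y\in X^*$ is tangent to $X$ at a single point $x$, and the section has an ordinary double point there. Second, at a form whose only singularity is an ordinary double point $x$, the differential of the discriminant is a non-zero multiple of evaluation at $x$. Thus $\partial\Theta/\partial y_1$ is a non-zero multiple of $x_1\partial_0f(x)$, which is non-zero for general $y\in X^*$.

The divisor of $\Theta(c,\cdot)$ is therefore $X^*\cap T$ with multiplicity one. Since $\Theta$ vanishes on $\nabla$, it is divisible by $D$. So $D(c,\cdot)$ has the same divisor, which proves (3).
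\end{proof}

\begin{rem}\label{rem:limit}
The function defining $[\Gamma^*]$ is obtained from the tropicalization of $D$ by fixing $\nu(c)$. It varies continuously with $\nu(c)$. In this sense $[\Gamma^*]$ is the limit of the cycles given by Theorem \ref{thm:mult} and \eqref{eqn:push} for nearby generic valuations.
\end{rem}

\subsection{Counterexamples}\label{sec:counter}
\begin{proof}[Proof of Theorem \ref{thm:counter}]
After rescaling $\nu$, fix $t$ with $\nu(t)=1$. Let $\sigma,\tau,\xi$ be Laurent monomials whose exponents are part of a lattice basis. For $\nu(c)=0$, let $X_c$ be the closure of the zero set of
\[
g=1+\xi+t\,h,\qquad h=\tau+\tau^{-1}+\sigma(\tau+c).
\]
The Newton polytope is a pyramid over a trapezoid. It is divided into three unimodular tetrahedra around the edge joining $1$ and $\xi$. So $\Gamma$ is smooth and independent of $c$. Let $F$ be the cell dual to this edge.

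\emph{Residue characteristic zero.} Take $\sigma=x_2/x_1$, $\tau=x_1^3/x_2^2$ and $\xi=x_3\cdots x_n$, so that $x_1=\sigma^2\tau$ and $x_2=\sigma^3\tau$. For $n=3$ this is Example \ref{ex:sextic}. Let $\Pi=\{q_3+\cdots+q_n=0\}$, and put $y_i=\partial g/\partial x_i$ for $i=1,2$. A tangent $q$ over $F$ with $J=\{1,2\}$ has $q_i=-\nu(y_i)$ for $i=1,2$, and $q_i=\nu(x_i)$ for $i\geq3$.

For $c=2$, the function $h$ has a non-degenerate critical point at $(\sigma,\tau)=(-3/4,-2)$. By Hensel's lemma, near this point $(y_1,y_2)$ takes every pair of values of large enough valuation. We may then choose any $x_3,\ldots,x_n$ with product $-1-th$. Hence $\trop(X_2^*)$ contains every $q\in\Pi$ with $q_1,q_2\ll0$.

Now let $c=1$. By (T1), a pair $(P,J)$ can contribute an $(n-1)$-dimensional subset of $\Pi$ only if $P\subset\Pi$ and $J=\{1,2\}$. In that case $\A_P$ contains the exponent of $1$ or of $\xi$, since otherwise $e_3\in\langle P\rangle$. These two terms tie on $\Pi$, so $P\subset F$.

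We have $\sigma=\partial_\tau h-(\tau^{-1}-\tau^{-2})\partial_\sigma h$. By the chain rule this becomes
\[
t=\sigma y_1+\sigma^2y_2-(1-\tau^{-1})(2y_1+3\sigma y_2).
\]
Over $F$ we have $\nu(\sigma)\geq-1$ and $\nu(\tau^{-1})\geq-1$, so $\min\{\nu(y_1),\nu(y_2)\}\leq3$. Thus $\trop(X_1^*)$ meets $\{q\in\Pi\mid q_1,q_2<-3\}$ in dimension at most $n-2$, and it differs from $\trop(X_2^*)$.

\emph{Residue characteristic $\ell>0$.} Choose a power $N$ of $\ell$ with $\nu(N)>2$. Take $\sigma=x_1$, $\tau=x_2$ and $\xi=x_1^Nx_3\cdots x_n$, and put $\mu(p)=Np_1+p_3+\cdots+p_n$. Consider the points $p$ with
\[
\mu(p)=0,\qquad p_2=0,\qquad p_1=-r\quad(0<r<1).
\]
There the terms $a_1,a_\xi$ have valuation $0$, the terms $a_\tau,a_{1/\tau}$ have valuation $1$, and the terms $a_{\sigma\tau},a_\sigma$ have valuation $1+r$. Apart from $\sum a_u=0$, the equations \eqref{eqn:L} are
\begin{gather*}
z_1=Na_\xi+a_{\sigma\tau}+a_\sigma,\qquad z_2=a_\tau-a_{1/\tau}+a_{\sigma\tau},\\
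z_3=\cdots=z_n=a_\xi,\qquad z_0=-z_1-\cdots-z_n.
\end{gather*}
Prescribe $z_1,z_2$ with valuations $2<s_1<s_2$, where $s_1\neq\nu(n-2)$. Solving for $a_\sigma$, $a_\tau$ and $a_1$ gives elements of the required valuations. Therefore $\Gamma^*$ contains
\[
-p-\min\{s_1,\nu(n-2)\}\,e_0-s_1e_1-s_2e_2.
\]
Varying $p$ and $s_2$ moves this point in all directions of $\ker\mu$. Varying $s_1$ moves it along $e_1$ or $e_0+e_1$, and neither lies in $\ker\mu$. So $\dim\Gamma^*=n$. Each $\trop(X^*)$ has dimension at most $n-1$, and their union is dense in $\Gamma^*$. Hence infinitely many of them are distinct.
\end{proof}

\section{Surfaces}\label{sec:surfaces}
In this section $n=3$ and the residue characteristic is zero. We first locate the part of $\cW$ where Proposition \ref{prop:lifting} does not apply. We then show that it affects the dual only at exceptional faces, and finally count tangents at such a face.

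\subsection{Excess dimension}
Let $F$ be a two-face with $\langle F\rangle=\langle e_i,e_j\rangle$. A \emph{tie segment} is a segment or ray of positive length in $F^\circ$ along which two conditions hold: the nearest edges of $F$ are exactly two parallel edges, and the next smallest distance $\dd'(p)$ is attained by at least two edges.

Let $\cZ_F$ be the closure of the set of pairs $(p,-p-s_ie_i-s_je_j)$ with $p$ on a tie segment of $F$ and $s_i,s_j\geq0$. If the segment is parallel to neither $e_i$ nor $e_j$, we also require $s_i,s_j\geq\dd'(p)$. Tie segments stay at a fixed positive distance from the boundary of $F$, so the sets $\cZ_F$ are pairwise disjoint.

\begin{lemma}\label{lemma:excess}
Outside $\bigcup_F\cZ_F$, the set $\cW$ has dimension at most two.
\end{lemma}
\begin{proof}
Let $C\subset\cW$ be a polyhedron of dimension at least three. We work near a general point of $C$, where $P$ and $J$ are constant. By (T1),
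\[
\dim P+\#J\leq2+\dim(\langle P\rangle\cap\langle J\rangle).
\]
If $\langle P\rangle\cap\langle J\rangle\neq0$, then (T2) imposes a non-trivial equation on $C$. It follows that $P=F$ is a two-face with $\langle F\rangle=\langle J\rangle$, and that $C$ has codimension one in $F\times\RR^J_{\geq0}$.

The functions $\dd_Q$ and $s_i$, for $i\in J$, define distinct facets of this last polyhedron. All equalities between them that hold on $C$ are proportional. No three of them agree on $C$, since one would then be a convex combination of the other two.

By (T2) for a general $\bar w$, the least of these functions on $C$ is attained by exactly two of them, say $g_1$ and $g_2$. Now choose $\bar w\neq0$ so that $g_1$ does not take part in (T2). Then $g_2$ cannot take part either. So the minimum for $\bar w$ is attained by two further functions $g_3$ and $g_4$.

The equations $g_1=g_2$ and $g_3=g_4$ are proportional, and a variable $s_i$ could occur in only one of them. So all four functions are distances to edges, and the first two edges are parallel to $\bar w$. Thus $p$ moves along a tie segment. By (T2), $s_i\geq\dd'(p)$ whenever $w_i\neq0$, so the point lies in $\cZ_F$.
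\end{proof}

\begin{lemma}\label{lemma:nondef}
If $\Gamma$ has a tie segment, then the dual of a general lift is a surface.
\end{lemma}
\begin{proof}
Say that $\{i,j\}=\{1,2\}$. After dividing by a monomial, the terms of $\A_F$ are $1$ and $x_3$. Take one of the parallel edges and two edges attaining $\dd'$ along a segment. The $(x_1,x_2)$-parts $v_1,v_2,v_3$ of their exponents satisfy $v_2-v_3=kv_1$ with $k\neq0$, and $v_2$ is not parallel to $v_1$.

Give these three monomials the coefficients $-k,1,-1$. Add multiples of $1$ and $x_3$ so that the sum vanishes at $(1,1,1)$ and has non-zero $x_3$-derivative there. Its other first derivatives vanish at that point. The second fundamental form is then proportional to
\[
v_2^2-v_3^2-kv_1^2=kv_1(v_2+v_3-v_1),
\]
which is non-degenerate. Having such a point persists for a general polynomial with support $\A$, and the lifts are Zariski dense.
\end{proof}

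\subsection{Comparing two lifts}
\begin{lemma}\label{lemma:compare}
For any two lifts $X$ and $X'$, there are integers $k_F$ such that
\[
\pi_*\trop(W_X)-\pi_*\trop(W_{X'})=\sum_{F\text{ exceptional}}k_F\,[-\aff F].
\]
\end{lemma}
\begin{proof}
By Proposition \ref{prop:lifting} and Lemma \ref{lemma:excess}, the cycle $\trop(W_X)-\trop(W_{X'})$ is supported on the disjoint closed sets $\cZ_F$. Its part on each $\cZ_F$ is therefore balanced. The pushforward of that part is a balanced two-dimensional complex in the plane $-\aff F$, so it is a multiple $k_F$ of the plane. We have $k_F=0$ unless $\pi(\cZ_F)$ is the whole plane.

If the tie segments of $F$ are bounded, then $\pi(\cZ_F)$ lies in a quadrant. Otherwise they include a ray, with primitive direction $-\alpha e_i-\beta e_j$, say with $\alpha\leq\beta$. If $\alpha\leq0$, the $e_i$-coordinate of $p+s_ie_i+s_je_j$ is bounded below on $\cZ_F$. The same holds if $\alpha=1$, because then $s_i\geq\dd'(p)$ and $\dd'$ has slope at least one along the ray. In both cases $\pi(\cZ_F)$ lies in a half-plane. If $\alpha\geq2$, then $F$ is exceptional.
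\end{proof}

\subsection{Exceptional faces}
Let $F$ be exceptional, with $(i,j)=(1,2)$. Choose coordinates $\sigma,\tau,\xi$ on $T$ with
\[
x_1=\sigma^\alpha\tau^{\alpha'},\qquad x_2=\sigma^\beta\tau^{\beta'},\qquad x_3=\xi,
\]
and write $r=\nu(\sigma)$ and $\rho=\nu(\tau)$. Divide $f$ by one of the terms of $\A_F$, and translate by a point of $T$ depending only on $\Gamma$. We may then assume that the terms of $\A_F$ are $1$ and a unit times $\xi$, and that the midline is $\rho=0$. Since $r$ is unbounded above on $F$, the equation takes the form
\[
g=g_0(\tau,\xi)+\sigma g_1(\tau,\xi)+\sigma^2g_2(\tau,\xi)+\cdots.
\]
A term $c_u\sigma^k\tau^l\xi^m$ has $\dd_u=\nu(c_u)+kr+l\rho$ on $F$. The distances to the two unbounded edges are $\eta\pm\rho$ for some $\eta>0$.

\begin{lemma}\label{lemma:shape}
The coordinates can be chosen so that the following hold.
\begin{enumerate}
\item Among the terms of $g_0$ with $l\neq0$, two have coefficients of valuation $\eta$, one with $l=1$ and one with $l=-1$. The others have larger valuation.
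\item Two terms of $g_1$ have unit coefficients, one with $l=0$ and one with $l=1$. The others have positive valuation.
\item All coefficients of $g_2$ have valuation larger than $-\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two terms in (1) belong to the unbounded edges. For any other term of $g_0$ with $l\neq0$, the function $\dd_u$ is positive on the interiors of both edges, so $\nu(c_u)>|l|\eta$.

The normal fan of $F$ is unimodular, so the edge adjacent to an unbounded edge has $k=1$. Far out on the midline, the nearest bounded edges therefore have $k=1$. By Lemma \ref{lemma:local}, they correspond exactly to the terms of $g_1$ with coefficients of least valuation. Rescale $\sigma$ so that this valuation is zero. There are at least two such terms, since $F$ is exceptional.

Suppose that two of them have normals $(1,l)$ and $(1,l')$ with $l'\geq l+2$. Then $(1,l+1)$ is a non-negative integral combination of two adjacent normals, both with $k\geq1$. So it is itself the normal of an edge $Q$. The function $\dd_Q$ differs by a constant from a convex combination of the two distances. The constant is negative, since $\dd_Q$ vanishes on $Q$. This contradicts minimality. So there are exactly two terms, with consecutive values of $l$. Multiplying $\sigma$ by a power of $\tau$ gives (2).

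The two corresponding edges contain points with $r=0$ and $0<\rho<\eta$, and with $r=-\rho$ and $-\eta<\rho<0$. A term of $g_2$ satisfies $\nu(c_u)+2r+l\rho\geq0$ at both. Using the first point if $l\leq1$, and the second otherwise, gives (3).
\end{proof}

\begin{prop}\label{prop:count}
Put $\epsilon(X)=1$ if $X$ is pinched at $F$, and $\epsilon(X)=0$ otherwise. Then $k_F=\epsilon(X')-\epsilon(X)$ in Lemma \ref{lemma:compare}. Moreover, $\pi_*\trop(W_X)\neq0$.
\end{prop}
\begin{proof}
Choose $\lambda_1,\lambda_2\in\KK^*$ with $\nu(\lambda_1)=-(\alpha-1)R$ for some $R\gg0$, and $\nu(\lambda_2)>0$. We take these valuations to be general, so that $q=(-\nu(\lambda_1),-\nu(\lambda_2),0)$ is a general point of $-\aff F$.

If $(p,q)\in\cZ_F$, then $p$ is on the midline and $s_1=\alpha r-(\alpha-1)R\geq\dd'(p)>0$. So $r$ is large, $\dd'(p)=r$, and hence $r\geq R$. Let $N(X)$ be the contribution to the multiplicity of $\pi_*\trop(W_X)$ at $q$ from the points $p$ on the midline with $r\geq R$. Then $k_F=N(X)-N(X')$.

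Apply (F4) to $W_X$ and the coset $y_1/y_3=\lambda_1$, $y_2/y_3=\lambda_2$. Put $H=\xi+\lambda_1x_1+\lambda_2x_2$. We find that $N(X)$ counts, with multiplicity, the solutions of
\begin{equation}\label{eqn:system}
g=0,\qquad\partial_\tau g=\partial_\xi g\cdot\partial_\tau H,\qquad\partial_\sigma g=\partial_\xi g\cdot\partial_\sigma H
\end{equation}
with $\nu(\tau)=\nu(\xi)=0$ and $R\leq\nu(\sigma)<\infty$. At these solutions $y_0/y_3=-H$ is a unit, so the tangent plane does tropicalize to $q$.

Substitute $\sigma=\theta\tilde\sigma$ with $\nu(\theta)=R$, and divide the second equation by a scalar of valuation $\eta$. By Lemma \ref{lemma:shape}, the system now has integral coefficients. Its reduction is equivalent to
\begin{equation}\label{eqn:reduced}
\xi=\gamma_1,\qquad\tau^2=\gamma_2,\qquad\tau-\gamma_3=\gamma_4\tilde\sigma^{\alpha-1}\tau^{\alpha'},
\end{equation}
with non-zero constants $\gamma_1,\ldots,\gamma_4$. Here $\gamma_3$ is the root of the reduction of $g_1$. The system \eqref{eqn:reduced} has $2(\alpha-1)$ solutions, counted with multiplicity and allowing $\tilde\sigma=0$.

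The valuation ring is henselian, and three equations in three unknowns with finite special fiber define a scheme that is flat along that fiber. So \eqref{eqn:system} also has $2(\alpha-1)$ solutions in our region, once $\sigma=0$ is allowed.

Since $\alpha,\beta\geq2$, both $\partial_\tau H$ and $\partial_\sigma H$ vanish at $\sigma=0$. The solutions with $\sigma=0$ are thus given by $g_0=\partial_\tau g_0=g_1=0$. They exist exactly when $X$ is pinched at $F$. The first two equations have two solutions, at which $\tau$ has opposite residues. So at most one of them satisfies $g_1=0$.

At such a solution, the Jacobian determinant of \eqref{eqn:system} is, up to sign,
\[
\partial_\xi g\cdot\Bigl(\partial_\tau^2g_0\cdot\bigl(2g_2-\partial_\xi g\cdot\partial_\sigma^2H\bigr)-(\partial_\tau g_1)^2\Bigr).
\]
This is a polynomial in $\lambda_1,\lambda_2$. It is non-zero at $\lambda=0$, because $\partial_\xi g$ and $\partial_\tau g_1$ are units, while $\nu(g_2\,\partial_\tau^2g_0)>0$ by Lemma \ref{lemma:shape}. So the solution is simple for general $\lambda_1,\lambda_2$ of the chosen valuations. We conclude that
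\[
N(X)=2(\alpha-1)-\epsilon(X)>0,
\]
which gives both claims.
\end{proof}

\subsection{Putting it all together}
\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
If there is no tie segment, then there is no exceptional face, and $\dim\cW=2$ by Lemma \ref{lemma:excess}. The result follows from Theorem \ref{thm:main} and \eqref{eqn:push}.

Otherwise, Theorem \ref{thm:general} applies by Lemma \ref{lemma:nondef}, and $\dim\Gamma^*=2$. Being pinched at a given face requires $\gamma_3^2=\gamma_2$ in \eqref{eqn:reduced}. This fails for general residues of the coefficients. So the lifts that are pinched nowhere are Zariski dense, and we can choose one, $X'$, with $\trop((X')^*)=[\Gamma^*]$.

Lemma \ref{lemma:compare} and Proposition \ref{prop:count} now show that $\pi_*\trop(W_X)$ is the right hand side of \eqref{eqn:surfaces}, and that it is non-zero. Hence $X^*$ is a surface, and \eqref{eqn:surfaces} follows from \eqref{eqn:push}.

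It remains to find a lift pinched at a given exceptional face. Start from any lift, and take a solution of $g_0=\partial_\tau g_0=0$ with $\nu(\tau)=\nu(\xi)=0$. Change one of the two unit coefficients of $g_1$ so that $g_1$ vanishes there. By Lemma \ref{lemma:shape}(2), the new coefficient is again a unit, so the result is a lift of $\Gamma$.
\end{proof}

\begin{rem}\label{rem:normal}
Let $F$ be exceptional and $u\in\A_F$. The two unbounded edges give exponents with $(x_i,x_j)$-parts $(u_i\pm\beta,\,u_j\mp\alpha)$. Hence $u_i\geq\beta$ and $u_j\geq\alpha$. Since $\alpha$ and $\beta$ are coprime, $d\geq2\max\{\alpha,\beta\}\geq6$. Also, every term of $f$ has weight at least $2\alpha\beta$, so $X$ is singular along the line $x_i=x_j=0$. Thus the set $\trop(X^*)$ equals $\Gamma^*$ for all normal surfaces and all surfaces of degree at most five, with no assumption on the valuations.
\end{rem}

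\section{Future Directions}\label{sec:future}
Theorem \ref{thm:main} decides in all cases whether $\Gamma$ determines the tropical tangents. For the coarser object $\trop(X^*)$, our answer is complete for curves, and for surfaces in residue characteristic zero. For $n\geq4$, and for surfaces in positive residue characteristic, we have sufficient conditions and counterexamples, but no exact combinatorial criterion. It would be interesting to find the analogue of an exceptional face in these cases.

The examples of \S\ref{sec:counter} are singular. We do not know whether Theorem \ref{thm:general}(3) has an analogue in positive residue characteristic, where the bound \eqref{eqn:dim} can fail.

\end{document}
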